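\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\veta}{\boldsymbol{\eta}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}

\title{On Finding the Sparse Divisors of a Sparse Polynomial:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an $n$-variate polynomial with at most $s$ terms and individual degree at most $d$, over an arbitrary field. We give short proofs of two theorems of Chuyoon and Shpilka:
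\begin{enumerate}
\item $f$ has at most $d\log s$ irreducible factors that are not variables.
\item The $s$-sparse divisors of $f$ that have no monomial factor can be listed deterministically in polynomial time, for every fixed $d$. Our running time is $\poly(n,s^d)$, in place of their $\poly(n,d!,s^d)$.
\end{enumerate}
The algorithm restricts $f$ to a line along which only $\log s$ coordinates move, factors the restriction, and reads the divisors off the products of its factors. It uses no recursion, normalization, resultants, Newton polytopes or field extensions, and it is the same in every characteristic. The only tool that we cite is the classical factorization of dense polynomials in a constant number of variables.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Von zur Gathen and Kaltofen \cite{vzGK85} gave a randomized algorithm for factoring sparse polynomials, and showed that the factors can have super-polynomially many terms. When the individual degrees are bounded, Bhargava, Saraf and Volkovich \cite{BSV20} proved that factors have at most quasi-polynomially many terms, and computed them deterministically in quasi-polynomial time. To get polynomial time without a better sparsity bound, one can ask only for the divisors that are themselves sparse. Chuyoon and Shpilka \cite{CS26} solved this problem, and Bhattacharjee, Kothary, Rai and Saraf \cite{BKRS26} found a second solution in zero or large characteristic.

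Both solutions make $f$ monic, or reverse monic, in one variable. This loses the factors that do not involve that variable, so both recurse on a coefficient of $f$ and then combine the results. We show that a suitable substitution loses nothing, and so none of these steps is needed.

\subsection{Our Results}

\begin{definition}
A polynomial is \emph{$s$-sparse} if it has at most $s$ terms. As in \cite{CS26}, $\cP(n,s,d)$ is the set of $s$-sparse polynomials in $\F[x_1,\ldots,x_n]$ of degree at most $d$ in each variable. A polynomial is \emph{monomial-free} if no variable divides it.
\end{definition}

Polynomials are given as lists of terms, divisors are counted and listed up to nonzero scalars, and logarithms are in base $2$. The field $\F$ is arbitrary.

\begin{theorem}[{\bf Number of divisors} \cite{CS26}]\label{thm:count}
A nonzero $f\in\cP(n,s,d)$ has at most $d\log s$ irreducible factors other than variables, counted with multiplicity. Hence it has at most $s^d$ monomial-free divisors.
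\end{theorem}

The next statement is the main theorem of \cite{CS26}, where the running time is $\poly(n,d!,s^d)$.

\begin{theorem}[{\bf Listing the sparse divisors}]\label{thm:main}
Given a nonzero $f\in\cP(n,s,d)$, one can deterministically compute the largest monomial dividing $f$, and the list of all monomial-free $s$-sparse divisors of $f$, in time $\poly(n,s^d)$.
\end{theorem}

\begin{remark}
As in \cite{CS26}, the running time omits the field-dependent cost of dense factorization. Precisely, the algorithm performs $\poly(n,s^d)$ field and bit operations, and factors $O(d+ns^2)$ polynomials in four variables, of degree $\poly(n,s^d)$. Section~\ref{sec:dense} gives the cost over $\Q$ and over finite fields.
\end{remark}

The further results of \cite{CS26}, on products given by a blackbox, are not treated here.

\subsection{Related Work}

\paragraph{The two earlier proofs.}
The algorithm of \cite{CS26} normalizes $f$, composes it with a generator, factors the result in seven variables, and recurses on the free term of $f$. At each of the $n$ levels it runs the reconstruction algorithm of \cite{KS01} and a divisibility test based on resultants. The lists stay short because of Theorem~\ref{thm:count}, which is proved there with Newton polytopes.

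The algorithm of \cite{BKRS26} uses two normalizations, so that it can recurse on the sparser of the two extreme coefficients. This gives recursion depth $\log s$ and reproves the bound $s^d$. The normalized polynomials are factored by lifting their roots to power series, in characteristic zero or larger than $d$. The output is a list of circuits that includes every monomial-free divisor, sparse or not, which is more than we obtain. The sparse divisors are then extracted using \cite{KS01} and the divisibility test of Volkovich \cite{Vol17}.

\paragraph{Ideas that we borrow.}
That $\log s$ variables suffice to meet every non-monomial irreducible factor is shown in \cite{CS26}, where the variables are chosen by looking at the unknown factorization. We find them by a halving argument that is folklore in identity testing, and a similar halving drives the recursion of \cite{BKRS26}. The weights of Lemma~\ref{lem:weights} are those of Klivans and Spielman \cite{KS01}. Recovering an exponent vector from a product of primes goes back to \cite{GK87,BT88}; we use coprime polynomials instead of primes. Restricting to the line through two points, and trying all subproducts of a factorization, are standard steps \cite{KT90,BSV20,CS26}. A divisibility test for $\cP(n,s,d)$ was given in \cite{Vol17} using subresultants; ours is textbook pseudo-division \cite[Section 4.6.1]{Knu97}.

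Our contribution is the choice of the line (Lemma~\ref{lem:line}), which replaces the normalization, the recursion and the recombination.

\subsection{Proof Overview}

Any substitution maps a divisor of $f$ to a divisor of the image of $f$. So it is enough to find a substitution into few variables such that sparse polynomials can be recovered from their images, and the image of $f$ has few irreducible factors. We can then try all products of these factors.

For the first property we use a point $\vxi$, with coordinates in $\F[t,w]$, such that the terms of a sparse polynomial $g$ can be read off $g(\vxi)$. For the second, we change at most $\log s$ coordinates of $\vxi$ to get a point $\veta$ such that $f(\vxi)$ and $f(\veta)$ are coprime, up to a power of $t$. Consider
\[
\hat f=f\bigl((1-u)\vxi+u\veta\bigr).
\]
Its degree in $u$ is at most $d\log s$, so at most $d\log s$ of its irreducible factors involve $u$. Any other factor divides both $f(\vxi)$ and $f(\veta)$, and is therefore harmless. This leaves $2^{d\log s}=s^d$ products to try. In each one we set $u=0$, read off a candidate, and test whether it divides $f$.

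\subsection{Organization}

Section~\ref{sec:prelim} states the factorization theorem that we use and constructs $\vxi$. Section~\ref{sec:div} gives the divisibility test. Section~\ref{sec:main} proves Theorems~\ref{thm:count} and~\ref{thm:main}, and Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

We write $f=\sum_{\ve}f_{\ve}\vx^{\ve}$ and $\supp(f)=\{\ve: f_{\ve}\ne0\}$. We assume that $s\ge2$ and $d\ge1$, since otherwise $f$ is a single term and both theorems are trivial. In particular, $d+1\le 2^d\le s^d$. We often use the following observation: if $P$ divides $h$ and does not involve certain variables, then $P$ divides every coefficient of $h$ as a polynomial in those variables.

\subsection{Factorization of Dense Polynomials}\label{sec:dense}

\begin{theorem}[\cite{Kal85,Len84,Len85}]\label{thm:dense}
A nonzero polynomial of total degree $\Delta$ in a fixed number of variables can be factored deterministically into irreducibles, with multiplicities. Over $\Q$ this takes time $\poly(\Delta,B)$, where $B$ is the bit length of the coefficients. Over a finite field $\F$ of characteristic $p$ it takes time $\poly(\Delta,p,\log|\F|)$.
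\end{theorem}

Over any other field we treat this task as a subroutine, whose cost is $\poly(\Delta)$ times a factor that depends on the field. This is the convention of \cite{CS26}.

\subsection{Encoding Sparse Polynomials}

We say that $\va\in\mathbb{N}^n$ \emph{separates} a polynomial $g$ if the integers $\langle\va,\ve\rangle$, for $\ve\in\supp(g)$, are distinct. Let $q$ be the least prime larger than $\max(d,ns^2)$, and let
\[
\cA=\bigl\{(b\bmod q,\ b^2\bmod q,\ \ldots,\ b^n\bmod q)\ :\ 0\le b<q\bigr\}.
\]

\begin{lemma}[\cite{KS01}]\label{lem:weights}
For any $f,g\in\cP(n,s,d)$, some $\va\in\cA$ separates both $f$ and $g$.
\end{lemma}

\begin{proof}
There are fewer than $s^2$ pairs $\{\ve,\ve'\}$ of distinct vectors that lie both in $\supp(f)$ or both in $\supp(g)$. Since $q>d$, for each pair the polynomial $\sum_i(e_i-e_i')z^i$ is nonzero modulo $q$, so it has at most $n$ roots. Since $q>ns^2$, some $b$ is a root of none of these polynomials.
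\end{proof}

Let $p_i$ be the $i$-th prime, and put $\pi_i=1+w+\cdots+w^{p_i-1}$. Over any field, Euclid's algorithm gives $\gcd(w^{p_i}-1,w^{p_j}-1)=w-1$ for $i\ne j$, so the $\pi_i$ are pairwise coprime. Write $\pi^{\ve}=\prod_i\pi_i^{e_i}$. From a polynomial $c\pi^{\ve}$ with $c\in\F^*$ we can recover $\ve$ and $c$ by trial division, as $\pi_i^{e_i}$ is the highest power of $\pi_i$ that divides it.

Given $\va\in\cA$, define the point
\[
\vxi=\bigl(\pi_1t^{a_1},\ldots,\pi_nt^{a_n}\bigr),\qquad\text{so that}\qquad
g(\vxi)=\sum_{\ve\in\supp(g)}g_{\ve}\,\pi^{\ve}\,t^{\langle\va,\ve\rangle}.
\]
If $\va$ separates $g$, then
\begin{equation}\label{eq:coeffs}
\text{the nonzero coefficients of $g(\vxi)$, as a polynomial in $t$, are the $g_{\ve}\pi^{\ve}$ for $\ve\in\supp(g)$.}
\end{equation}

\begin{definition}[Decoding]
To \emph{decode} $H\in\F[t,w]$, view it as a polynomial in $t$, write each nonzero coefficient as $c\pi^{\ve}$ with $c\in\F^*$ and $\ve\in\{0,\ldots,d\}^n$, and return the sum of the corresponding terms $c\vx^{\ve}$. Decoding fails if some nonzero coefficient does not have this form.
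\end{definition}

Decoding takes time $\poly(n,d,\deg H)$, and its result does not change when $H$ is multiplied by a power of $t$. By \eqref{eq:coeffs}, if $\va$ separates $g\in\cP(n,s,d)$ then $g(\vxi)$ decodes to $g$.

\section{Divisibility Testing}\label{sec:div}

\begin{lemma}\label{lem:div}
Given nonzero $f,g\in\cP(n,s,d)$, one can decide whether $g\mid f$ in time $\poly(n,s^d)$.
\end{lemma}

\begin{proof}
For each variable $x_i$ of $g$ do the following, taking degrees and leading coefficients ($\operatorname{lc}$) with respect to $x_i$. Start from $h=f$, and while $h\neq0$ and $\deg h\ge\deg g$, replace $h$ by
\[
\operatorname{lc}(g)\,h-\operatorname{lc}(h)\,x_i^{\deg h-\deg g}\,g .
\]
Accept if the final $h$ is zero for every such $i$. Each step lowers $\deg h$ and multiplies the number of terms by at most $2s$. So there are at most $d$ steps, and $h$ never has more than $s(2s)^d\le s^{2d+1}$ terms.

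After $j$ steps we have $h\equiv\operatorname{lc}(g)^jf\pmod g$. If $g\mid f$, then the final $h$ is a multiple of $g$ of degree less than $\deg g$, so it is zero. Conversely, suppose that the test accepts. Let $P$ be an irreducible factor of $g$, and let $x_i$ be a variable of $P$. The run for $x_i$ shows that $g\mid\operatorname{lc}(g)^jf$ for some $j$. Now $P\nmid\operatorname{lc}(g)$, because $\operatorname{lc}(g)$ does not involve $x_i$. Hence the multiplicity of $P$ in $g$ is at most its multiplicity in $f$. This holds for every $P$, so $g\mid f$.
\end{proof}

\section{Computing the Sparse Divisors}\label{sec:main}

\subsection{Counting the Divisors}

\begin{lemma}\label{lem:isolate}
Given a nonzero $f\in\cP(n,s,d)$, one can find in time $\poly(n,s,d)$ a set $I$ of at most $\log s$ indices such that, when $f$ is viewed as a polynomial in $\{x_i\}_{i\in I}$, one of its coefficients is a single nonzero term in the other variables.
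\end{lemma}

\begin{proof}
Start with all the terms of $f$. While more than one term remains, choose a variable $x_i$ whose exponent is not the same in all the remaining terms, and add $i$ to $I$. Among the exponents of $x_i$ that occur, take a least frequent one, and keep only the terms that have it. Each round keeps at least one term and at most half of them, so $|I|\le\log s$. No other term of $f$ has the same exponents on $I$ as the last remaining term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
An irreducible factor of $f$ that involves none of the variables $\{x_i\}_{i\in I}$ divides the term given by Lemma~\ref{lem:isolate}, so it is a variable. At most $d\log s$ irreducible factors involve these variables, since the total degree of $f$ in them is at most $d|I|$. Every monomial-free divisor is a product of some of those factors.
\end{proof}

\subsection{Restricting to a Line}

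The next lemma carries this argument over to four variables. Let $f\in\cP(n,s,d)$ be monomial-free, and rename the variables so that Lemma~\ref{lem:isolate} gives $I=\{1,\ldots,k\}$, where $k\le\log s$. Given $\va\in\cA$ and a new variable $r$, define
\[
\veta=\bigl(r,\ r^{d+1},\ \ldots,\ r^{(d+1)^{k-1}},\ \xi_{k+1},\ \ldots,\ \xi_n\bigr).
\]
For $g\in\F[\vx]$ put
\[
\hat g=g\bigl((1-u)\vxi+u\veta\bigr)\in\F[u,r,t,w].
\]
The map $g\mapsto\hat g$ is a ring homomorphism, with $\hat g|_{u=0}=g(\vxi)$ and $\hat g|_{u=1}=g(\veta)$.

\begin{lemma}\label{lem:line}
If $\va$ separates $f$, then $\hat f=c\,t^mP_1\cdots P_N$, where $c\in\F^*$, $m\ge0$, $N\le d\log s$, and the $P_j$ are irreducible polynomials that involve $u$.
\end{lemma}

\begin{proof}
By \eqref{eq:coeffs} we have $f(\vxi)\ne0$, so $\hat f\neq0$. Only the first $k$ coordinates of the line depend on $u$, so $\deg_u\hat f\le dk\le d\log s$. This bounds the number of irreducible factors that involve $u$.

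Let $P$ be an irreducible factor of $\hat f$ that does not involve $u$. Setting $u=0$ and $u=1$ shows that $P$ divides both $f(\vxi)$ and $f(\veta)$. As $f(\vxi)$ is a nonzero element of $\F[t,w]$, we get $P\in\F[t,w]$. Therefore $P$ divides every coefficient of $f(\veta)$ as a polynomial in $r$.

By uniqueness of expansions in base $d+1$, the distinct monomials in $x_1,\ldots,x_k$ that occur in $f$ go to distinct powers of $r$. So, by Lemma~\ref{lem:isolate}, one of these coefficients is a nonzero scalar times a monomial in $\xi_{k+1},\ldots,\xi_n$. Hence either $P$ is a scalar multiple of $t$, or $P\mid\pi_i$ for some $i$.

Suppose that $P\mid\pi_i$. Then $P\in\F[w]$ and $P\mid f(\vxi)$, so by \eqref{eq:coeffs} $P$ divides $\pi^{\ve}$ for every $\ve\in\supp(f)$. Since $x_i\nmid f$, some such $\ve$ has $e_i=0$. This $\pi^{\ve}$ is coprime to $\pi_i$, a contradiction.
\end{proof}

\subsection{The Algorithm}

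\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has three steps.

\paragraph{Preprocessing:}
Output the monomial $M$ in which the exponent of each $x_i$ is its least exponent in a term of $f$. Replace $f$ by $f/M$, which is monomial-free and has the same monomial-free divisors. Compute $I$ by Lemma~\ref{lem:isolate}.

\paragraph{Generating candidates:}
For each $\va\in\cA$ that separates $f$, expand $\hat f$ and factor it. Let $P_1,\ldots,P_N$ be its irreducible factors that involve $u$, repeated according to multiplicity. For each $J\subseteq\{1,\ldots,N\}$, try to decode $\prod_{j\in J}P_j|_{u=0}$.

\paragraph{Pruning:}
Discard the candidates that are zero or have more than $s$ terms. Output those of the others that divide $f$, using Lemma~\ref{lem:div}, and omit repetitions up to scalars.

\paragraph{Correctness:}
Every output is an $s$-sparse divisor of the monomial-free polynomial $f$. Conversely, let $g$ be such a divisor. Then $g\in\cP(n,s,d)$, so by Lemma~\ref{lem:weights} some $\va\in\cA$ separates both $f$ and $g$. For this $\va$ we have $\hat g\mid\hat f$. By Lemma~\ref{lem:line} and unique factorization,
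\[
\hat g=c'\,t^{m'}\prod_{j\in J}P_j
\]
for some $c'\in\F^*$, $m'\ge0$ and $J\subseteq\{1,\ldots,N\}$. Setting $u=0$ gives $g(\vxi)=c't^{m'}\prod_{j\in J}P_j|_{u=0}$. Since $g(\vxi)$ decodes to $g$, the candidate for $J$ is $g/c'$, and it survives the pruning.

\paragraph{Running time:}
We have $|\cA|\le q=O(d+ns^2)$, $p_n=O(n\log 2n)$ and $(d+1)^k\le 2^{d\log s}=s^d$. So each $\hat f$ has total degree at most $nd(q+p_n+s^d)=\poly(n,s^d)$. As it has only four variables, it can be expanded and factored in time $\poly(n,s^d)$. By Lemma~\ref{lem:line} there are at most $2^{d\log s}=s^d$ sets $J$ for each $\va$. Each costs one product, one decoding and one divisibility test, all in time $\poly(n,s^d)$.

Over $\Q$, we clear denominators in $f$ and in the $P_j$. The substitution has integer coefficients, decoding divides only by monic integer polynomials, and each run in Lemma~\ref{lem:div} has at most $d$ steps. Hence all bit lengths are polynomial in $n$, $s^d$ and the bit length of $f$.
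\end{proof}

\begin{remark}
When generating candidates, the sparsity of the divisor $g$ matters only for the choice of $\cA$. By \cite{BSV20}, for $n\ge2$ every divisor of $f$ has at most $S=s^{O(d^2\log n)}$ terms. If we define $\cA$ with $S$ in place of $s$, then every monomial-free divisor becomes a candidate. A candidate then divides $f/M$ exactly when its product with some candidate is a nonzero scalar multiple of $f/M$. So all monomial-free divisors, sparse or not, can be listed in time $\poly(n,s^{d^2\log n})$. This matches the time for complete factorization in \cite{CS26}.
\end{remark}

\section{Open Problems}\label{sec:open}

Lemma~\ref{lem:line} bounds the number of irreducible factors of $\hat f$, but it does not say that the irreducible factors of $f$ stay irreducible on the line. It therefore does not answer the question, raised in \cite{CS26}, of testing irreducibility in time $\poly(n,s^d)$.

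We also use the list of terms of $f$ to choose $I$. Can a similar line be found from blackbox access to a product of sparse polynomials? This might simplify the algorithms of \cite{CS26} for such products.

\end{document}
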